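\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bc}{\mathbf C}
\newcommand{\br}{\mathbf R}
\newcommand{\Cal}{\mathcal}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\ker}{\operatorname{Ker}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wf}{\operatorname{WF}}
\newcommand{\mn}[1]{\Vert#1\Vert}
\newcommand{\qn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
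\newtheorem{exe}[thm]{Example}

\begin{document}

\title[Solvability and Sign Changes]
{The Solvability of Systems of Pseudodifferential Operators with Sign Changes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the solvability of $N\times N$ systems $P\in\Psi^m_{cl}(X)$ of principal type on a $C^\infty$ manifold $X$, when the characteristics may have variable multiplicity. The system is \emph{locally solvable} at $x_0$ if the smooth $f$ for which $Pu=f$ has a distribution solution near $x_0$ form a space of finite codimension. Let $K\subset T^*X\setminus0$ be a compactly based cone. We say that $P$ is \emph{solvable at $K$ with a loss of one derivative} if for every $s\in\br$ and $f\in H^{loc}_{(s)}$ there is $u\in H^{loc}_{(s+m-1)}$ such that
\[
K\cap\wf(Pu-f)=\emptyset .
\]
This implies microlocal solvability in the sense of \cite[Definition~26.4.3]{ho}.

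For a scalar operator with principal symbol $p$, the relevant conditions were found by Nirenberg and Treves \cite{nt}. Condition $(P)$ forbids all sign changes of $\im(ap)$ on the bicharacteristics of $\re(ap)$, $a\neq0$. Condition $(\Psi)$ only forbids those from $-$ to $+$. Beals and Fefferman \cite{bf} obtained solvability with a loss of one derivative under $(P)$. Lerner \cite{ln:ex} showed that this can fail under $(\Psi)$. Nevertheless $(\Psi)$ implies solvability, as was proved by Dencker \cite{de:NT}, and the loss is at most $3/2$ derivatives \cite{ln:cut}.

For systems there are two general results, both due to Dencker. If the characteristics have constant multiplicity, then solvability is equivalent to $(\Psi)$ for the eigenvalues \cite{de:sys}. For variable multiplicity, the main theorem of \cite{de:sub} gives solvability for the \emph{quasi-symmetrizable} systems of \cite{de:ps}. After multiplication by an invertible matrix, the principal symbol of such a system is $A+iF$, where $A$ and $F$ are Hermitian, $F\ge0$, and some derivative of $A$ is positive on the kernel. The recent propagation theorem of Kawamura \cite{ka} also assumes $F\ge0$. This assumption is restrictive: it excludes even the symbol $\xi_1+i\xi_2$.

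We shall allow $F$ to change sign. We only ask that it keep its sign on each \emph{orbit} of the Hamilton vector fields of the elements of $A$. No factorization of $F$ and no regularity of the orbits or the eigenvalues is assumed. Our main result, Theorem~\ref{main}, gives solvability with a loss of one derivative for these systems. It contains the solvability theorem of \cite{de:sub}, including its semiglobal form, and for $N=1$ it gives microlocal solvability under condition $(P)$. Theorem~\ref{block} extends it to direct sums, with arbitrary coupling of lower order.

It is natural to ask whether sign changes of type $(\Psi)$ can also be admitted. The first case is that of a $C^\infty$ diagonalizable principal symbol with eigenvalues satisfying $(\Psi)$, which is left open in the introductions of \cite{de:sub} and \cite{de:sys}. We show that the answer is negative. Theorem~\ref{counter} gives a $2\times2$ system in $\br^3$ that is not locally solvable, although its principal symbol is diagonal and of principal type, one eigenvalue satisfies $(\Psi)$ and the other satisfies $(P)$. We do not consider the subellipticity results of \cite{de:sub}.

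Several earlier ideas enter the proofs. The sign of a self-adjoint operator was used as a multiplier in \cite{nt}. The metric in Section~\ref{sep} is an orbitwise version of the one in \cite{bf}, and the signed distance to the sign changes comes from \cite{de:NT}. The orbits are those of Sussmann \cite{su}, and the final compactness argument uses the defect measures of G\'erard \cite{ge} and Tartar \cite{tar}. The first eigenvalue of the counterexample is modelled on Lerner's operators \cite{ln:ex}, in the form described in \cite{de:96}. Those operators are solvable. The new point is that a second equation can turn the failure of their $L^2$ estimate into nonsolvability.

\section{Solvability of Systems}

We fix a positive density on $X$ and take all operators on $X$ properly supported. We write $\re Q=(Q+Q^*)/2$ and $\im Q=(Q-Q^*)/2i$. The Hamilton vector field of $a$ is $H_a=\sum\partial_{\xi_j}a\,\partial_{x_j}-\partial_{x_j}a\,\partial_{\xi_j}$.

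Let $Q=A+iF$ be a smooth $N\times N$ symbol in an open set $\omega\subset T^*X$, with $A=\re Q$ and $F=\im Q$.

\begin{defn}
Two points lie in the same \emph{orbit} if they can be joined by finitely many integral arcs in $\omega$, traversed in either direction, of the vector fields $H_{\w{Au,u}}$, $u\in\bc^N$. We say that $Q$ satisfies the \emph{sign condition} in $\omega$ if
\begin{equation}\label{sign}
\text{on each orbit, either $F\ge0$ throughout or $F\le0$ throughout.}
\end{equation}
We then let $\Omega_\pm$ be the union of the orbits on which $\pm F\ge0$ and $F\not\equiv0$, and put $\Gamma=\ol{\Omega_+}\cap\ol{\Omega_-}$.
\end{defn}

The sets $\Omega_\pm$ are disjoint. They are open, since the flows are local diffeomorphisms and a semidefinite matrix vanishes only if its trace does. By polarization we can write
\begin{equation}\label{polar}
A=\sum_l a_lC_l,\qquad a_l=\w{Au_l,u_l},
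\end{equation}
with finitely many constant vectors $u_l$ and constant matrices $C_l$.

\begin{defn}
Let $\omega$ be conic, let $Q$ be homogeneous of degree $1$, and let $T$ be real and homogeneous of degree $0$. Then $Q$ is \emph{orbitally symmetric} with respect to $T$ if it satisfies \eqref{sign} and
\begin{equation}\label{esc}
\w{(H_TA)u,u}>0,\qquad 0\ne u\in\ker Q,
\end{equation}
in $\omega$. A system $P$ is \emph{orbitally symmetrizable} if $Q=M_1\sigma(P)M_2$ is orbitally symmetric for some smooth, homogeneous and invertible $M_1$, $M_2$.
\end{defn}

\begin{rem}\label{adj}
If $Q$ is orbitally symmetric then so is $Q^*$, with the same $T$ and $\Gamma$. The conditions persist when $\omega$ is shrunk, and then $\Gamma$ can only decrease.
\end{rem}

In fact, $Qu=0$ gives $\w{Fu,u}=0$, hence $Fu=0$ and $Au=0$. Thus $\ker Q=\ker Q^*$. Taking the adjoint interchanges $\Omega_+$ and $\Omega_-$, and shrinking $\omega$ only subdivides the orbits.

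\begin{exe}\label{qs}
Let $P$ be quasi-symmetrizable with respect to $H_T$. We take $T$ homogeneous of degree $0$, as is done in the proof of \cite[Theorem~2.17]{de:sub}. By \cite[Remark~2.11]{de:sub} there is an invertible $M$ such that $Q=M\sigma(P)$ satisfies \eqref{esc} and $F\ge0$. So $P$ is orbitally symmetrizable, and $\Gamma=\emptyset$.
\end{exe}

\begin{exe}\label{scalar}
Let $p(t,x,\tau,\xi)$ be scalar and satisfy $(P)$, and let $\partial_\tau p\ne0$ at a zero of $p$. By the Malgrange preparation theorem, $p$ is there a nonvanishing multiple of $\tau+a(t,x,\xi)+if(t,x,\xi)$ with $a$ and $f$ real. The orbits are the integral curves of $H_{\tau+a}$, and their $(t,x,\xi)$ components do not depend on $\tau$. Hence $(P)$ gives \eqref{sign} in a small neighborhood, and \eqref{esc} holds with $T=-t$.
\end{exe}

\begin{exe}
Let $(t,x,y)\in\br\times\br^2\times\br^2$ and
\[
Q=\begin{pmatrix}\tau+\xi_1&\xi_2\\ \xi_2&\tau-\xi_1\end{pmatrix}+i\,g(y,\xi,\eta)\,G,\qquad \eta\neq0.
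\]
Here $g$ is real and homogeneous of degree $1$, and $G\ge0$ is any matrix symbol homogeneous of degree $0$. Only $(t,x)$ vary on the orbits, so $Q$ is orbitally symmetric with respect to $T=-t$. Take $g=\eta_1$ and a point $w_0$ where $\tau=\xi=\eta_1=0$ and $G\ne0$. Then $Q$ is neither quasi-symmetrizable nor of constant characteristics near $w_0$.
\end{exe}

In fact, the eigenvalues are $\tau\pm|\xi|$ when $\eta_1=0$. If $\im MQ\ge0$ with $M$ invertible, then $M\,dQ$ is Hermitian at $w_0$, because $Q(w_0)=0$. The $\tau$ and $\xi$ derivatives show that $M(w_0)$ is a real scalar. The $\eta_1$ derivative then gives $G(w_0)=0$.

One cannot replace the orbits by the integral curves of $H_{\tr A}$, as the next example shows.

\begin{exe}
For $Q=\diag(\tau+x\eta+i\xi,\ \tau-x\eta+i\xi)$ in $T^*\br^3$, condition \eqref{esc} holds with $T=-t$, and $F$ is constant along $H_{\tr A}$. But one of the diagonal elements violates $(\Psi)$ when $\eta\ne0$, so the system is not solvable.
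\end{exe}

The following is the main result.

\begin{thm}\label{main}
Let $P\in\Psi^m_{cl}(X)$ be an $N\times N$ system that is orbitally symmetrizable with respect to $T$ in a conic neighborhood of the compactly based cone $K$. Assume that $T(K\cap\Gamma)$ has no interior points in $\br$. Then $P$ is solvable at $K$ with a loss of one derivative.
\end{thm}

The assumption on $T(K\cap\Gamma)$ is automatic when $K$ is a ray. It is also automatic for any $K$ when $F\ge0$, so by Example~\ref{qs} we recover \cite[Theorem~2.17]{de:sub}. For direct sums, each summand may have its own orbits, signs and function $T$.

\begin{thm}\label{block}
Assume that each point of $K$ has a conic neighborhood $\omega$ in which $M_1\sigma(P)M_2$ is block diagonal for some homogeneous invertible $M_1$, $M_2$. Assume that the blocks are orbitally symmetric with respect to functions $T_j$ that are constant on $K\cap\omega$. Then $P$ is solvable at $K$ with a loss of one derivative. If $K=T^*_{x_0}X\setminus0$, then $P$ is locally solvable at $x_0$.
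\end{thm}

By Example~\ref{scalar} we get the following consequence, which can also be derived from the scalar estimates of \cite{bf}.

\begin{cor}\label{diagP}
Let $\sigma(P)$ be $C^\infty$ diagonalizable near each point of $T^*_{x_0}X\setminus0$. If the eigenvalues $p_j$ satisfy $(P)$ and $\partial_\xi p_j\ne0$ when $p_j=0$, then $P$ is locally solvable at $x_0$.
\end{cor}

Here $(P)$ cannot be weakened to $(\Psi)$, even for a single eigenvalue.

\begin{thm}\label{counter}
There is a $2\times2$ system $P\in\Psi^1_{cl}(\br^3)$, in the variables $(t,x,y)$, with $\sigma(P)=\diag(p_1,p_2)$ such that
\begin{enumerate}
\item $\partial_\tau\re p_j\ge1/2$ for $j=1,2$, so that $P$ is of principal type;
\item $p_1$ satisfies $(\Psi)$, and $\im p_2\ge0$, so that $p_2$ satisfies $(P)$;
\item the $f\in C^\infty$ for which $Pu=f$ has a distribution solution in some neighborhood of the origin form a space of infinite codimension.
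\end{enumerate}
The off-diagonal elements of $P$ are multiplications by smooth functions that vanish to infinite order at the origin.
\end{thm}

Observe that the diagonal part of this system is locally solvable by \cite{de:NT}. Thus its solvability is not determined by the principal symbol.

Theorems~\ref{main} and~\ref{block} are proved in Sections~\ref{sep}--\ref{pf}. Theorem~\ref{counter} is proved in Section~\ref{ex}, which is independent of these.

\section{The Separating Symbol}\label{sep}

Let $V_l$ be finitely many real $C_0^\infty$ vector fields on $\br^d$. We shall construct a scalar function that has the sign of $F$, divides $F$, and is almost invariant under the $V_l$. For a bounded Lipschitz function $r\ge0$, we write $a\in S^k_r$ if $a$ is smooth where $r>0$ and $|\partial^\alpha a|\le C_\alpha r^{k-|\alpha|}$ there. We use the same notation on open subsets of $\{r>0\}$.

\begin{lem}\label{reg}
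If $|V_lr|\le Cr$ almost everywhere, then there is $\wt r\in S^1_r$ with $\wt r\cong r$ and $V_l\wt r\in S^1_r$.
\end{lem}

\begin{proof}
Take $0\le\kappa\in C_0^\infty((1/2,4))$ equal to $1$ on $[3/4,3]$, and put $\kappa_j=\kappa(2^jr)$. Then $|\nabla\kappa_j|\le C2^j$ and $|V_l\kappa_j|\le C$. Let $\eta_j\ge0$ be a standard mollifier of radius $\ep2^{-j}$. For small $\ep$, the function $\kappa_j*\eta_j$ is supported where $1/4\le2^jr\le5$ and equals $1$ where $1\le2^jr\le2$. Hence $\wt r=\sum_j2^{-j}\kappa_j*\eta_j$ belongs to $S^1_r$ and $\wt r\cong r$. As in Friedrichs' lemma,
\[
V_l(\kappa_j*\eta_j)(w)=((V_l\kappa_j)*\eta_j)(w)+\int\w{V_l(w)-V_l(z),\nabla\kappa_j(z)}\,\eta_j(w-z)\,dz .
\]
The derivatives of order $k$ of both terms are $O(2^{jk})$, which gives $V_l\wt r\in S^1_r$.
\end{proof}

\begin{prop}\label{sepprop}
Let $F\in C_0^\infty(\br^d)$ be a Hermitian matrix satisfying \eqref{sign} on the orbits of the $V_l$. Then there is a bounded Lipschitz function $r\ge0$ with
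\begin{equation}\label{rest}
|V_lr|\le Cr\ \text{ a.e.},\qquad |F|\le Cr^2,\qquad |F'|\le Cr,
\end{equation}
and a real $b_0\in S^2_r$ such that, where $r>0$,
\begin{equation}\label{fact}
F=F_0b_0,\qquad V_lb_0=c_lb_0,\qquad 0\le F_0\in S^0_r,\quad c_l\in S^0_r .
\end{equation}
\end{prop}

\begin{proof}
Let $L\ge1$ be a bound for $\mn{V_l'}$. Consider all finite compositions $\Phi=e^{t_1V_{l_1}}\cdots e^{t_kV_{l_k}}$, including the identity, and write $|\Phi|=\sum|t_j|$ for the length of the composition. We have $\mn{\Phi'}\le e^{L|\Phi|}$. Differentiating the flow equation and using Gronwall's inequality, we find by induction that $|\partial^\alpha\Phi|\le C_\alpha e^{(2|\alpha|-1)L|\Phi|}$ for $\alpha\neq0$. Thus $g_\Phi=e^{-4L|\Phi|}(\tr F)\circ\Phi$ satisfies
\begin{equation}\label{gest}
|\partial^\alpha g_\Phi|\le C_\alpha e^{2L|\Phi|(|\alpha|-2)}\qquad\forall\,\alpha .
\end{equation}
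Put
\[
r_\Phi=(|g_\Phi|+|g_\Phi'|^2)^{1/2},\qquad r=\sup_\Phi r_\Phi .
\]
By \eqref{gest} we have $r_\Phi\le Ce^{-2L|\Phi|}$ and $|\nabla r_\Phi^2|\le Cr_\Phi$. So $r$ is bounded and Lipschitz. If $\Phi_1=e^{tV_l}$ then $g_\Phi\circ\Phi_1=e^{4L|t|}g_{\Phi\Phi_1}$, which gives $r\circ\Phi_1\le e^{5L|t|}r$. This proves the first estimate in \eqref{rest}. Since $F$ is semidefinite, $|F|\le|\tr F|\le r^2$. Taylor's formula on balls of radius $r(w)+\ep$, $\ep\to0$, then gives $|F'|\le Cr$. In particular $F\in S^2_r$.

Define $\Omega_\pm$ by means of the orbits of the $V_l$, and let $Z$ be the complement of $\Omega_+\cup\Omega_-$. This is a nonempty closed set, it is invariant under the flows, and $F=0$ on it. Put $\delta=\pm\dist(\cdot,Z)$ on $\Omega_\pm$ and $\delta=0$ on $Z$. We claim that for small $\ep_0>0$,
\begin{equation}\label{claim}
\delta\in S^1_r,\qquad F/\delta\in S^1_r,\qquad (V_l\delta)/\delta\in S^0_r\qquad\text{in }W=\{|\delta|<\ep_0r\}.
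\end{equation}

Let $w_0\in W$ and $r_0=r(w_0)$, and choose $\Phi$ with $r_\Phi(w_0)^2\ge r_0^2/2$. Then $e^{2L|\Phi|}\le C/r_0$. By \eqref{gest}, the function $G(z)=r_0^{-2}g_\Phi(w_0+r_0z)$ is bounded in $C^\infty(\{|z|<1\})$, uniformly in $w_0$, and $|G(0)|+|G'(0)|^2\ge1/2$. Points where $\pm g_\Phi>0$ belong to $\Omega_\pm$, so $g_\Phi=0$ on $Z$. Hence $|G(0)|\le C\ep_0$. For small $\ep_0$ we get $|G'|\ge1/2$ in a ball $|z|<c$, with $c$ independent of $w_0$ and $\ep_0$.

Every zero of $G$ in this ball corresponds to a point of $\ol{\Omega_+}\cap\ol{\Omega_-}\subset Z$. So there $Z$ coincides with the regular hypersurface $G=0$. Apply the inverse function theorem to the normal map of this hypersurface, and take $\ep_0$ small compared with $c$. We find that $\delta/r_0$ is smooth in $z$ near $0$ with uniform bounds, that is, $\delta\in S^1_r$. Moreover, the point of $Z$ nearest to $w$ is $w-\delta\nabla\delta$, and $\nabla\delta(w)$ is normal to $Z$ at that point. There $F$ vanishes and $V_l$ is tangent to $Z$. With $w_s=w-s\delta\nabla\delta$ we obtain
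\[
F(w)=\delta\int_0^1F'(w_s)\nabla\delta\,ds,\qquad
V_l\delta(w)=\delta\int_0^1\w{V_l'(w_s)\nabla\delta,\nabla\delta}\,ds .
\]
Since $F'\in S^1_r$ and $r(w_s)\cong r_0$, this proves \eqref{claim}.

Take $\wt r$ from Lemma~\ref{reg}, and $\ep_1>0$ with $\ep_1\wt r\le\ep_0r/2$. Let $\vartheta\in C^\infty(\br)$ be odd, with $\vartheta(s)/s>0$ everywhere and $\vartheta(s)=1$ for $s\ge\ep_1$. Put $b_0=\wt r^{\,2}\vartheta(\delta/\wt r)$. Where $|\delta|>\ep_0r/2$ we have $b_0=\pm\wt r^{\,2}$. In $W$ we have $b_0=\wt r\,\delta\,e(\delta/\wt r)$, with $e$ smooth and positive. In both regions \eqref{fact} follows from Lemma~\ref{reg} and \eqref{claim}. Finally, $F_0\ge0$ because $b_0$ has the sign of $F$.
\end{proof}

\section{The Multiplier Estimate}

For an operator $\Cal Q$ we write $\Cal A=\re\Cal Q$, $\Cal F=\im\Cal Q$ and
\[
\qn u^2=\mn{\Cal Qu}\,\mn u+\mn u^2 .
\]
We shall show that under the sign condition this quantity controls the form of $\Cal F$. We start with the semiclassical case. Here $a^w=a^w(x,hD)$ is the Weyl quantization, and $O(1)$ denotes operators bounded on $L^2$ uniformly in $h$.

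\begin{prop}\label{semi}
Let $Q\in C_0^\infty(\br^{2n})$ satisfy the sign condition in an open set $\omega$. Let $\psi\in C_0^\infty(\omega)$ be scalar and $\Cal Q=h^{-1}Q^w$. Then for small $h$,
\[
|\w{\Cal F\psi^wu,\psi^wv}|\le C\,\qn u\,\qn v,\qquad u,v\in L^2 .
\]
\end{prop}

\begin{proof}
\emph{Step 1: The symbols.} Take $0\le\chi_0\in C_0^\infty(\omega)$ equal to $1$ near $\supp\psi$. Apply Proposition~\ref{sepprop} to $\chi_0F$ and $V_l=\chi_0H_{a_l}$, with $a_l$ as in \eqref{polar}. Put $\varrho=r+h^{1/2}$ and $\lambda=\varrho^2/h\ge1$.

Since $\varrho$ is Lipschitz and $\varrho\ge h^{1/2}$, the metric $|dw|^2/\varrho^2$ is slowly varying and temperate, uniformly in $h$. The gain in its calculus is $1/\lambda$, see \cite[Sections~18.5--18.6]{ho}. We denote its symbol classes by $S(m)$, and the larger classes of the metric $|dw|^2/h$ by $S^\sharp(m)$. We shall use the standard form of the remainder in the composition formula. If the derivatives of order $k$ of two symbols are in $S^\sharp(m_1)$ and $S^\sharp(m_2)$, then the remainder after $k$ terms is in $S^\sharp(h^km_1m_2)$.

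Let $\chi=\chi_1(\wt r^{\,2}/h)$, where $\chi_1\ge0$ is smooth, $\chi_1=0$ on $(-\infty,1]$ and $\chi_1=1$ on $[2,\infty)$. Put $b=h^{-1}\chi b_0\in S(\lambda)$. We have $\lambda\cong1$ where $\chi\ne1$, so \eqref{rest} and \eqref{fact} give
\begin{equation}\label{mod}
h^{-1}\chi_0F=\chi F_0\,b,\qquad V_lb=\chi c_l\,b\qquad\text{modulo }S(1),
\end{equation}
with $\chi F_0$, $\chi c_l\in S(1)$. The operator $B=b^w$ is self-adjoint, and it is bounded for each $h$. As $b$ is scalar, commutation with $B$ maps operators with symbols in $S(1)$ to operators of the same kind.

Take $\ell\in S(\lambda^{-1/2})$ with $\ell\cong\lambda^{-1/2}$. Then $0\le\chi F_0/\ell^2\in S(\lambda)$. By the sharp G\aa rding inequality for systems \cite[Theorem~18.6.14]{ho},
\[
\Cal G=\ell^w\big((\chi F_0/\ell^2)^w+C\big)\ell^w\ge0
\]
for some $C$. The symbol of $\Cal G$ is $\chi F_0$ modulo $S(1/\lambda)$. Thus
\begin{equation}\label{FGB}
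\Cal F_0:=h^{-1}(\chi_0F)^w=\Cal GB+O(1),\qquad(\Cal F-\Cal F_0)\psi^w=O(1).
\end{equation}
Since $b''\in S^\sharp(h^{-1})$, we have $[\Cal A,B]=-i\{A,b\}^w+O(1)$. By \eqref{polar} and \eqref{mod},
\begin{equation}\label{AB}
[\Cal A,B]=YB+E+O(1).
\end{equation}
Here $Y$ has symbol in $S(1)$, and $E$ has symbol $-i(1-\chi_0)\{A,b\}\in S^\sharp(h^{-1})$.

\emph{Step 2: Localization.} We claim that there is $s_0>0$ such that
\begin{equation}\label{speed}
\mn{Ee^{isB}\psi^w}\le C,\qquad|s|\le s_0 .
\end{equation}
Choose a smooth $\phi$ with $0\le\phi\le2$, $\phi=0$ on $\supp\psi$ and $\phi=2$ on $\supp(1-\chi_0)$. Then $m=h^{-\phi}$ is a temperate weight for $|dw|^2/h$, uniformly in $h$. In fact, $m(w)/m(z)$ is bounded if $|w-z|\le h^{1/4}$, and otherwise it is at most $h^{-2}\le(|w-z|^2/h)^4$.

We have $m'\in S^\sharp(m|\log h|)$, and similarly for $1/m$. So the products of $W=m^w$ and $(1/m)^w$, in either order, are $1+O(h\log^2h)$. Hence $W$ is invertible for small $h$, and $W^{-1}=(1/m)^w\,O(1)$. Since $b'\in S^\sharp(h^{-1})$, the symbol of $[W,B]$ is in $S^\sharp(m|\log h|)$. This gives $\mn{WBW^{-1}-B}\le C_1|\log h|$, and therefore
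\[
\mn{We^{isB}W^{-1}}\le h^{-C_1|s|}.
\]
The symbol of $E$ is in $S^\sharp(hm)$, and $\psi\in S^\sharp(1/m)$. So $\mn{EW^{-1}}\le Ch$ and $\mn{W\psi^w}\le C$. This proves \eqref{speed} with $s_0=1/C_1$.

\emph{Step 3: The multiplier.} Take a real even $k\in C_0^\infty((-s_0,s_0))$ with $k(0)=1/\pi$, and put
\[
\theta(y)=\int k(s)\frac{e^{isy}-1}{is}\,ds,\qquad\Theta=\theta(B).
\]
Then $\theta$ is real and odd, $\theta'\in\Cal S$ and $\int\theta'=2$. So $\theta(y)-\operatorname{sgn}y$ is rapidly decreasing. By Duhamel's formula,
\[
[\Cal A,\Theta]=\int_0^1\!\!\int k(s)\,e^{is(1-\sigma)B}[\Cal A,B]\,e^{is\sigma B}\,ds\,d\sigma .
\]
We insert \eqref{AB}. For the term $YB$ we use
\[
\partial_s\big(e^{is(1-\sigma)B}Ye^{is\sigma B}\big)=ie^{is(1-\sigma)B}\big(YB+(1-\sigma)[B,Y]\big)e^{is\sigma B}
\]
and integrate by parts in $s$, which shows that it contributes $O(1)$. For the term $E$ we use \eqref{speed}. The result is
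\begin{equation}\label{comm}
[\Cal A,\Theta]\psi^w=O(1).
\end{equation}

\emph{Step 4: Positivity.} Next we show that
\begin{equation}\label{pos}
J:=\re(\Theta\Cal F_0)+C\ge\pm\Cal F_0
\end{equation}
for some $C$. Let $\Pi_j$ be the spectral projection of $B$ for $[j,j+1)$, and let $\Pi=\sum_{j\ge0}\Pi_j$. For any bounded operator $Z$ we have $\mn{\Pi_j[B,Z]\Pi_k}\ge(|j-k|-2)\mn{\Pi_jZ\Pi_k}$. The iterated commutators of $B$ with $\Cal G$ are $O(1)$, so
\begin{equation}\label{band}
\mn{\Pi_j\Cal G\Pi_k}\le C(1+|j-k|)^{-3}.
\end{equation}
The operators $(\Theta+1-2\Pi)B$, $[\Cal G,B]$ and $B-\sum k\Pi_k$ are $O(1)$. Hence \eqref{FGB} gives
\[
(\Theta+1)\Cal F_0=2\sum_{j\ge0}\sum_kk\,\Pi_j\Cal G\Pi_k+O(1)=2\sum_{j,k\ge0}\sqrt{jk}\,\Pi_j\Cal G\Pi_k+O(1).
\]
In the last step each coefficient changes by at most $|j-k|$, so the error is bounded by \eqref{band} and Schur's test. The last sum is nonnegative since $\Cal G\ge0$. This proves \eqref{pos} with the minus sign. Replacing $B$ and $\Cal F_0$ by $-B$ and $-\Cal F_0$ gives the plus sign.

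\emph{Step 5: Conclusion.} For $U=\psi^wu$ we have $\mn{\Cal QU}\le C(\mn{\Cal Qu}+\mn u)$ and
\[
\re\w{\Cal FU,\Theta U}=\im\w{\Cal QU,\Theta U}-\tfrac1{2i}\w{[\Theta,\Cal A]U,U}.
\]
By \eqref{FGB} and \eqref{comm} we get $\w{JU,U}\le C\qn u^2$. The Cauchy--Schwarz inequality for the nonnegative operators $J\pm\Cal F_0$ gives
\[
|\w{\Cal F_0U,U'}|\le\w{JU,U}^{1/2}\w{JU',U'}^{1/2}.
\]
Taking $U'=\psi^wv$ and using \eqref{FGB} again finishes the proof.
\end{proof}

\begin{prop}\label{form}
Let the principal symbol of $\Cal Q\in\Psi^1_{cl}(X)$ satisfy the sign condition in an open cone $\omega$. Let $\psi\in\Psi^0_{cl}$ be scalar, with compactly supported kernel and $\wf(\psi)\subset\omega$. Then
\[
|\w{\Cal F\psi u,v}|\le C\,\qn u\,\qn v,\qquad u,v\in C_0^\infty(X,\bc^N).
\]
\end{prop}

\begin{proof}
By a partition of unity we may work in a coordinate patch in $\br^n$. Take $\psi'$ with the same properties as $\psi$ and microlocally equal to $1$ near $\wf(\psi)$. Let $\sum_{j\ge0}\varphi_j^2=1$ be a dyadic partition of unity, with $2^{j-1}\le|\xi|\le2^{j+1}$ in $\supp\varphi_j$ for $j>0$. Put $u_j=\varphi_j(D)\psi u$ and $v_j=\varphi_j(D)\psi'v$. The calculus with values in $\ell^2$ gives
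\[
\w{\Cal F\psi u,v}=\sum_j\w{\Cal Fu_j,v_j}+O(\mn u\mn v),
\]
together with $\sum\mn{u_j}^2\le C\mn u^2$ and $\sum\mn{\Cal Qu_j}^2\le C(\mn{\Cal Qu}^2+\mn u^2)$. Thus $\sum\qn{u_j}^2\le C\qn u^2$, and likewise for $v$.

Choose $\psi_0\in C_0^\infty(\omega)$ equal to $1$ near $\wf(\psi')\cap\{1/2\le|\xi|\le2\}$. Let $Q\in C_0^\infty$ agree with $\sigma(\Cal Q)$ near $\supp\psi_0$. With $h=2^{-j}$ we have, in $L^2$,
\[
\psi_0^wu_j=u_j+O(h^2\mn u),\qquad\Cal Qu_j=h^{-1}Q^wu_j+O(\mn{u_j}+h\mn u).
\]
The same holds for the imaginary parts and for $v_j$. We apply Proposition~\ref{semi} for large $j$ and sum by the Cauchy--Schwarz inequality. The finitely many remaining terms are $O(\mn u\mn v)$.
\end{proof}

\section{Proof of the Solvability Theorems}\label{pf}

Let $v_k\in C_0^\infty(X,\bc^N)$ have supports in a fixed compact set and tend weakly to $0$ in $L^2$. We recall the following from \cite{ge,tar}. After passing to a subsequence, there are a positive measure $\nu$ on the cosphere bundle $S^*X$ and a measurable matrix $\mu\ge0$ of trace $1$ such that
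\[
\w{\Cal Bv_k,v_k}\to\int\tr(\sigma(\Cal B)\mu)\,d\nu,\qquad\Cal B\in\Psi^0_{cl}.
\]
In particular, the mass of $\nu$ is $\lim\mn{v_k}^2$. We identify cones with subsets of $S^*X$. We say that the sequence is \emph{localized} in $\omega$ if $(1-\psi)v_k\to0$ in $H_{(1)}$ for some $\psi$ as in Proposition~\ref{form}. Then $\supp\nu$ is a compact subset of $\omega$.

\begin{prop}\label{meas}
Let $\Cal Q\in\Psi^1_{cl}$ have a principal symbol $Q$ that is orbitally symmetric with respect to $T$ in $\omega$. Let $v_k$ be localized in $\omega$, with $\Cal Qv_k$ bounded in $L^2$.
\begin{enumerate}
\item If $T(\supp\nu)$ has no interior points, then $\nu=0$.
\item If $\Cal Qv_k\to0$ in $L^2$, then $\supp\nu\subset\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\Cal Qv_k\to0$ in $H_{(-1)}$, we have $Q\mu=0$ almost everywhere. By \eqref{esc} and compactness,
\begin{equation}\label{lower}
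\tr\big((H_TA)\mu\big)\ge c>0\qquad\nu\text{-a.e.}
\end{equation}

(1) Let $0<\ep<1$. We can split the compact set $T(\supp\nu)$ into finitely many separated pieces of diameter less than $\ep$. So there is $g\in C^\infty(\br)$ with $|g|\le\ep$ and $g'=1$ near this set. Let $\Cal T\in\Psi^0_{cl}$ be scalar and symmetric, with principal symbol bounded by $\ep$ and equal to $g(T)$ near $\supp\nu$.

In the following, $C$ is independent of $\ep$. Both $v_k$ and $\Cal Qv_k$ tend weakly to $0$, so $\limsup(\mn{\Cal Tv_k}+\mn{\Cal T\Cal Qv_k})\le C\ep$. The principal symbol of $[\Cal Q,\Cal T]$ equals $iH_TQ$ on $\supp\nu$, so $\limsup\mn{[\Cal Q,\Cal T]v_k}\le C$. Hence $\limsup\qn{\Cal Tv_k}^2\le C\ep$, and Proposition~\ref{form} gives
\[
\limsup|\w{\Cal Fv_k,\Cal Tv_k}|\le C\ep^{1/2}.
\]
Now
\[
\tfrac1{2i}\w{[\Cal T,\Cal A]v_k,v_k}=\im\w{\Cal Qv_k,\Cal Tv_k}-\re\w{\Cal Fv_k,\Cal Tv_k},
\]
and the left side tends to $-\frac12\int\tr((H_TA)\mu)\,d\nu$. By \eqref{lower}, the mass of $\nu$ is $O(\ep^{1/2})$. So $\nu=0$.

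(2) Put $U=\omega\setminus\ol{\Omega_-}$, so that $F\ge0$ in $U$. Let $\phi\in C_0^\infty(U)$ be real, and let $\Phi$ be a scalar operator with principal symbol $\phi$ and $\wf(\Phi)\subset\supp\phi$. Then
\begin{equation}\label{gard}
\w{\Cal F\Phi v_k,\Phi v_k}\ge-C\mn{\Phi v_k}^2-o(1)
\end{equation}
with $C$ independent of $\phi$. To see this, use the Friedrichs quantization \cite[Chapter~VII]{tay}, patched together on $X$. It is linear, it preserves principal symbols and positivity, and it is smoothing outside the support of the symbol. On the compact set in question, $\Cal F$ differs from the quantization of $F$ by a fixed bounded operator. Multiplying $F$ by a nonnegative cutoff in $U$, equal to $1$ near $\supp\phi$, changes its action on $\Phi v_k$ only by $o(1)$. This gives \eqref{gard}.

The left side of \eqref{gard} equals $\im\w{[\Cal Q,\Phi]v_k,\Phi v_k}+o(1)$. Therefore
\begin{equation}\label{transp}
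\int\phi\,\tr\big((H_\phi A)\mu\big)\,d\nu\ge-C\int\phi^2\,d\nu .
\end{equation}

Take $\chi_0\in C_0^\infty(\omega)$ on $S^*X$, equal to $1$ near $\supp\nu$. The vector fields $V_l=\chi_0H_{a_l}$ descend to $S^*X$, and their flows preserve $\ol{\Omega_-}$. So $d_0=\min(1,\dist(\cdot,\ol{\Omega_-}))$ satisfies $|V_ld_0|\le Cd_0$ almost everywhere; here $d_0=1$ if $\Omega_-=\emptyset$. By Lemma~\ref{reg} and a partition of unity, we obtain near $\supp\chi_0$ a function $d\cong d_0$, smooth where it is positive, with $|V_ld|\le Cd$. Thus $|H_dA|\le Cd$ on $U\cap\supp\nu$.

With $\chi_1$ as in the proof of Proposition~\ref{semi}, put $\phi=\chi_0e^{-\gamma T}d\,\chi_1(d/\ep)$, $\gamma>0$. On $\supp\nu$ we have
\[
H_\phi A=-\gamma\phi\,H_TA+O(e^{-\gamma T}d),
\]
uniformly in $\gamma$ and $\ep$. Insert this in \eqref{transp}, use \eqref{lower} and let $\ep\to0$. We get
\[
(c\gamma-C)\int e^{-2\gamma T}d^2\,d\nu\le0 .
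\]
For large $\gamma$ this shows that $\supp\nu\subset\ol{\Omega_-}$. The same argument for $-\Cal Q$ and $-T$ gives $\supp\nu\subset\ol{\Omega_+}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $s$. We may move a power of $|\xi|$ between $M_1$ and $M_2$, so that they have degrees $s$ and $1-m-s$. Let $\Cal M_1$, $\Cal M_2$ be operators with these principal symbols near $K$, and put $\Cal P=\Cal M_1P\Cal M_2\in\Psi^1_{cl}$. Since $\Cal M_1$ is elliptic near $K$, it suffices to solve $\Cal Pu=f$ microlocally at $K$ with $u\in L^2$ when $f\in L^2_{loc}$.

Let $Y\Subset X$ be an open set containing the projection of $K$. Choose scalar $\psi_j\in\Psi^0_{cl}$ with compactly supported kernels, microlocally equal to $1$ near $K$, such that $\wf(\psi_j)$ shrinks to $K$. Let $e_j\in C_0^\infty$ be dense in $L^2$. We claim that for some $k$,
\begin{equation}\label{apriori}
\mn v\le k\Big(\mn{\Cal P^*v}+\sum_{j\le k}\big(\mn{(1-\psi_j)v}_{(1)}+|\w{v,e_j}|\big)\Big),\qquad v\in C_0^\infty(Y,\bc^N).
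\end{equation}
Otherwise there are $v_k$ of norm $1$, tending weakly to $0$, such that $\Cal P^*v_k\to0$ in $L^2$ and $(1-\psi_j)v_k\to0$ in $H_{(1)}$ for every $j$. A defect measure $\nu$ of this sequence has mass $1$ and support in $K$. By Remark~\ref{adj}, Proposition~\ref{meas} applies to $\Cal Q=\Cal P^*$. Part (2) gives $\supp\nu\subset K\cap\Gamma$, and then part (1) gives $\nu=0$. This contradiction proves \eqref{apriori}.

By the Hahn--Banach theorem, every $f\in L^2_{loc}$ can now be written in $Y$ as
\[
f=\Cal Pu+\sum_{j\le k}\big((1-\psi_j)^*g_j+\alpha_je_j\big)
\]
with $u\in L^2$, $g_j\in H_{(-1)}$ and $\alpha_j\in\bc$. The wave front set of the sum does not meet $K$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{block}]
We reduce $P$ to a first order system $\Cal P$ as above, now with scalar elliptic factors. If \eqref{apriori} fails, we get $v_k$ and $\nu$ as before. Near a given point of $K$ we have a block diagonal $Q=M_1\sigma(\Cal P)M_2$, with $M_1$, $M_2$ of degree $0$. Let $\phi$ be a scalar cutoff supported near that point. Let $\Cal B\in\Psi^0_{cl}$ have principal symbol $\phi(M_1^*)^{-1}$ and $\wf(\Cal B)\subset\supp\phi$. Let $\Cal Q$ be a block diagonal operator with principal symbol $Q^*$ near $\supp\phi$.

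The principal symbol of $\Cal Q\Cal B$ is $\phi M_2^*\sigma(\Cal P^*)$, so $\Cal Q\Cal Bv_k$ is bounded. The defect measures of the block components of $\Cal Bv_k$ are supported in $K\cap\supp\phi$, where the $T_j$ are constant. Proposition~\ref{meas}(1), applied to each block, gives $\Cal Bv_k\to0$. So $\nu$ vanishes near each point of $K$, which is a contradiction. Thus \eqref{apriori} holds, and the microlocal solvability follows as before.

Finally, let $K=T^*_{x_0}X\setminus0$ and take $s=0$, with the left factor equal to the identity. For $v$ supported near $x_0$, the sum in \eqref{apriori} is at most $C\mn v_{(-1)}$. This can be absorbed in the left side when the support is small. Hence $\mn v\le C\mn{\Cal P^*v}$, and $Pu=f$ can be solved near $x_0$ for every $f\in L^2_{loc}$.
\end{proof}

\section{Nonsolvability of Diagonal Systems}\label{ex}

We shall construct an exact solution of a model system that first grows and then decays. For the first equation alone, condition $(\Psi)$ prevents this. The second equation supplies a small correction, which is described by the following lemma. By the spectrum of a function we mean the support of its Fourier transform.

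\begin{lem}\label{hardy}
For every small $\ep>0$ there are $\delta>0$, nonzero $u,v\in\Cal S(\br)$, and $\phi,\mu\in C^\infty(\br)$ with all derivatives of positive order bounded, such that
\begin{enumerate}
\item $\phi$ is real, $\phi'\ge0$ and $\re\mu\le0$;
\item $u$ has spectrum in $[\delta,\infty)$, and $e^{i\phi}v$ has spectrum in $(-\infty,-\delta]$;
\item $v(z)=u(z)+\ep^2e^{\mu(z)}\big(u(z)+u(z-\pi)\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
For small $\delta>0$, define $a$ by $(2a)^\delta=\delta$. Using principal branches, put
\[
\gamma(z)=i\delta z-(1-i\delta z)^{1/2},\qquad G(z)=\big(1-(1-a)e^{iz}\big)^{-\delta},\qquad u=e^\gamma G .
\]
Then $u\in\Cal S$, and $e^{-i\delta z}u$ is bounded and holomorphic in the upper half plane. So the spectrum of $u$ lies in $[\delta,\infty)$. On $\br$ we have $|\gamma'|\le2\delta$ and $|\arg G|\le\pi\delta/2$.

Let $\phi$ equal the constant $\phi_j=2\pi j-2\im\gamma(2\pi j)$ when $|z-2\pi j|\le\pi-a$, $j\in\mathbf Z$. We have $|\phi_{j+1}-\phi_j-2\pi|\le8\pi\delta$. So we can let $\phi$ increase from $\phi_j$ to $\phi_{j+1}$ on the interval $I_j=\{|z-(2j+1)\pi|\le a\}$, with a smooth profile independent of $j$. Put $v=(1+\delta)e^{-i\phi}\,\ol u$. Then (2) holds, and
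\[
v/u=(1+\delta)\exp\big(-i(\phi+2\im\gamma+2\arg G)\big).
\]
Hence $\delta\le|v/u-1|\le3$ everywhere, and $|v/u-1|\le C\delta$ outside $\bigcup I_j$.

Let $q(z)=u(z-\pi)/u(z)$. Since $|\arg q|\le3\pi\delta$, we have $|1+q|\ge\max(1,|q|)$. On $I_j$ we have $|G(z)|\le1$ and $|G(z-\pi)|\ge(2a)^{-\delta}=1/\delta$. So $|q|\ge1/(2\delta)$ there. It follows that
\[
|v/u-1|\le C_0\delta\,|1+q|\qquad\text{on }\br,
\]
with an absolute constant $C_0$. Take $\delta=\ep^2/C_0$ and $m=\ep^{-2}(v/u-1)/(1+q)$. Then $|m|\le1$, $|m|$ has a positive lower bound, and all derivatives of $m$ are bounded. We can take $\mu$ to be any smooth logarithm of $m$.
\end{proof}

Fix $0\le\beta\in C_0^\infty((0,1))$ with $\int\beta=1$, and put $\beta_j(s)=\beta(s-j+1)$. For $R\ge1$ consider the system
\begin{equation}\label{model}
\partial_sU=\big(\mathbf a(s)D_z+\mathbf b(s,z)+\ep\,\mathbf c(s)\big)U,
\end{equation}
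where
\begin{gather*}
\mathbf a=\diag\big(R(\beta_1+\beta_7),\,-i\pi\beta_3\big),\qquad
\mathbf b=\diag\big(R\beta_7\phi',\ \beta_5\mu-R\beta_7\big),\\
\mathbf c=\begin{pmatrix}0&\beta_6\\ \beta_2+\beta_4&0\end{pmatrix}.
\end{gather*}

\begin{lem}\label{modsol}
For fixed $\ep$, the system \eqref{model} has a solution $U$ with $U_1=u$ for $1\le s\le5$, such that $\partial_s^jU=O(R^j)$ in $\Cal S(\br_z)$, uniformly in $s$. For $s\le0$ and for $s\ge7$, it is independent of $s$ and $O(R^{-\infty})$ in $\Cal S$.
\end{lem}

\begin{proof}
Only $\beta_j$ is nonzero on $[j-1,j]$, and there the system can be solved explicitly. Write $u_\pi=u(\cdot-\pi)$ and $u_*=\ep e^\mu(u+u_\pi)$. The values of $U$ at integer times are
\[
\begin{array}{ll}
U(0)=(e^{-RD}u,\,0),&U(4)=(u,\,\ep(u+u_\pi)),\\
U(1)=(u,\,0),&U(5)=(u,\,u_*),\\
U(2)=(u,\,\ep u),&U(6)=(u+\ep u_*,\,u_*)=(v,\,u_*),\\
U(3)=(u,\,\ep u_\pi),\qquad&U(7)=(e^{-i\phi}e^{RD}e^{i\phi}v,\,e^{-R}u_*).
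\end{array}
\]
Here we used Lemma~\ref{hardy}(3) and the identity $D+\phi'=e^{-i\phi}De^{i\phi}$. By Lemma~\ref{hardy}(2), the functions $e^{-\sigma D}u$ and $e^{\sigma D}e^{i\phi}v$ are $O(e^{-\delta\sigma/2})$ in $\Cal S$ for $\sigma\ge0$. This gives the estimates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
We place rescaled copies of \eqref{model} in disjoint strips that converge to $x=0$. Let $n(\tau,\xi,\eta)\ge0$ be smooth, homogeneous of degree $1$, and equal to $\eta$ in a conic neighborhood of $(0,0,1)$. Let $\Cal N$ be a convolution operator with compactly supported kernel and with symbol $n$ modulo $S^{-\infty}$. Fix $c_0>0$ with $c_0\sup|\partial_\tau n|\le1/2$.

\emph{The coefficients.} For $k\ge1$, take $0\le\chi_k\in C_0^\infty(\br)$ supported where $|x-2^{-k}|<2^{-k-2}$ and equal to $1$ near $2^{-k}$. These supports are disjoint. With parameters $\ep=\ep_k$ and $\varrho=\varrho_k$, put
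\[
s=2^kt,\qquad z=(x-2^{-k})/\varrho,\qquad R=\varrho^{-1/2},\qquad\Lambda=\Lambda_k=\varrho^{-k-3},
\]
and define functions of $(t,x)$ by
\[
a_k=2^k\varrho\,\chi_k\mathbf a,\qquad b_k=2^k\Lambda^{-1}\chi_k\mathbf b,\qquad c_k=2^k\ep\,\chi_k\mathbf c,\qquad d_k=b_k/\varrho .
\]
First choose $\ep_k$ so small that $\mn{c_k}_{C^k}\le c_02^{-k}$. This fixes the functions in Lemma~\ref{hardy}. In the following estimates $k$ is fixed and $\varrho\to0$.

On $\supp\chi_k$ we have $|z|\le1/\varrho$. There $\mathbf b$ and its derivatives in $(s,z)$ are $O(1/\varrho)$. Hence, in $C^k$,
\begin{equation}\label{small}
a_k=O(\varrho^{1/2}),\qquad b_k=O(\varrho^2),\qquad d_k=O(\varrho).
\end{equation}

\emph{The approximate solutions.} Let $\zeta_k\in C_0^\infty(\br^3)$ be independent of $\varrho$ and supported where $\chi_k(x)=1$, $-1<s<8$ and $|y|<2^{-k}$. Let it equal $1$ near the segment $\{0\le s\le7,\ x=2^{-k},\ y=0\}$. Put
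\[
W_k=\zeta_k\,U(s,z)\,e^{i\Lambda y-y^2/2\varrho},\qquad
L_k=\partial_t-a_kD_x-b_kD_y+iyd_k-c_k .
\]
The operator $D_y-iy/\varrho$ multiplies the exponential by $\Lambda$. So by \eqref{model}, every term of $L_kW_k$ contains a derivative of $\zeta_k$. On the support of $d\zeta_k$, the function $Ue^{-y^2/2\varrho}$ and all its derivatives are $O(\varrho^\infty)$, by Lemma~\ref{modsol}. Thus $L_kW_k=O(\varrho^\infty)$ in $C^k$.

The derivatives of order $j$ of $e^{-i\Lambda y}W_k$ are $O(\varrho^{-j})$. Hence, for every $M$,
\[
|\widehat W_k(\tau,\xi,\eta)|\le C_M\big(1+\varrho|(\tau,\xi,\eta-\Lambda)|\big)^{-M}.
\]
Since $\varrho\Lambda\ge\varrho^{-3}$, we also get $(\Cal N-D_y)W_k=O(\varrho^\infty)$ in $C^k$. Moreover, $\mn{W_k}_{C^j}=O(\Lambda^j)$, and $\mn{W_k}^2\ge c\varrho^{3/2}$ for some $c>0$.

We can therefore fix $\varrho_k$ so small that $\Lambda_k\ge2^k$, the $C^k$ norms in \eqref{small} are at most $c_02^{-k}$, and
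\begin{gather}
\mn{L_kW_k}_{C^k}+\mn{(\Cal N-D_y)W_k}_{C^k}\le\Lambda_k^{-k},\label{q1}\\
\mn{W_k}^2\ge\Lambda_k^{-1},\qquad\mn{W_k}_{C^j}\le\Lambda_k^{j+1}\quad(j\le k).\label{q2}
\end{gather}

\emph{The operator.} The sums $a=\sum a_k$, $b=\sum b_k$, $c=\sum c_k$ and $d=\sum d_k$ converge in $C^\infty$ and vanish for $x\le0$. Define
\[
L=\partial_t-aD_x-b\,\Cal N+iyd-c,\qquad P=(-iL)^* .
\]
Only $c$ has off-diagonal elements. The principal symbol of $P$ is $\diag(p_1,p_2)$, where
\[
p_j=\tau-\im q_j-i\re q_j,\qquad\diag(q_1,q_2)=a\xi+bn .
\]
Since $|b|\le c_0$, statement (1) holds. The second diagonal element of $a$ is imaginary, and that of $b$ has nonpositive real part. So $\im p_2\ge0$.

The symbol $q_1$ is real, so only $t$ varies on a bicharacteristic of $\re p_1=\tau$. On such a curve, either $q_1\equiv0$ or, for a single $k$,
\[
q_1=2^kR\,\chi_k(x)\Big(\varrho\xi\,\beta_1(2^kt)+\big(\varrho\xi+\Lambda^{-1}\phi'(z)\,n\big)\beta_7(2^kt)\Big).
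\]
As $\phi'n\ge0$, this cannot change sign from $+$ to $-$ when $t$ increases. Thus $\im p_1=-q_1$ has no sign change from $-$ to $+$. Since $d\re p_j\ne0$, it suffices to check the conditions on the bicharacteristics of $\re p_j$, see \cite[Lemma~26.4.10 and Theorem~26.4.12]{ho}. This proves (2).

\emph{Nonsolvability.} The $W_k$ have disjoint supports, which shrink to the origin, and
\[
LW_k=L_kW_k-b(\Cal N-D_y)W_k .
\]
By \eqref{q1} we get $\mn{P^*W_k}_{C^M}\le C_M\Lambda_k^{-k}$ for $k\ge M$, and the supports of $P^*W_k$ lie in a fixed compact set. For a bounded sequence $\alpha=(\alpha_k)$, put
\[
f_\alpha=\sum_k\alpha_k\Lambda_k^{-k/2}W_k .
\]
This function belongs to $C_0^\infty$ by \eqref{q2}. Suppose that $Pg=f_\alpha$ near the origin for some $g\in\Cal D'$. Then for large $k$,
\[
|\alpha_k|\Lambda_k^{-k/2-1}\le|\w{f_\alpha,W_k}|=|\w{g,P^*W_k}|\le C\Lambda_k^{-k},
\]
so $\alpha_k\to0$. The sequences tending to $0$ have infinite codimension in $\ell^\infty$. This proves (3) and completes the proof.
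\end{proof}

\end{document}
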